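\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{MainCor}[Main]{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\y}{\mathsf{y}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ }

\title[Semisimplicity and irreducibility of quasi-polynomial representations]{Semisimplicity and Irreducibility of the Quasi-Polynomial Representations of Type ${\rm C}^\vee{\rm C}_r$}
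\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stokman constructed quasi-polynomial representations of Sahi's double affine Hecke algebra and showed that, for generic parameters, they have a basis of quasi-polynomial analogs of the nonsymmetric Koornwinder polynomials. We replace the genericity hypothesis by an explicit necessary and sufficient condition, valid for all root systems. In type ${\rm C}^\vee{\rm C}_r$ we also determine exactly which quasi-polynomial representations are irreducible, for every affine Weyl group orbit and all values of the parameters, including those at which the Cherednik operators are not diagonalisable.
\end{abstract}

\maketitle

\section{Introduction}

\para{1.1}
The polynomial representation of a double affine Hecke algebra $\HH$ belongs to a family of parabolically induced modules, at the other end of which lie the principal series. Sahi, Stokman and Venkateswaran~\cite{SSV} realised these modules on spaces $\F[\OO]$ of quasi-polynomials, where $\OO$ is an affine Weyl group orbit. Stokman~\cite{St} extended the construction to Sahi's~\cite{Sa} algebra of type ${\rm C}^\vee{\rm C}_r$. He proved that $\F[\OO]$ has a basis of monic joint eigenfunctions of the Cherednik operators $Y^\mu$, provided that the joint eigenvalues are pairwise distinct~\cite[Theorem~4.9]{St}.

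When eigenvalues coincide, the eigenfunctions may fail to exist, and intertwiners alone no longer decide whether the module is irreducible. This situation has been studied mainly at the two ends of the family. For reduced root systems, the reducibility of the polynomial representation was determined by Cherednik~\cite{Ch2} for generic $q$, and by Etingof~\cite{Et} in the trigonometric degeneration. Oblomkov and Stoica~\cite{OS} treated type ${\rm C}^\vee{\rm C}_1$. For the polynomial representation of type ${\rm C}^\vee{\rm C}_r$, Kasatani~\cite{Kas} listed the hypersurfaces on which it can degenerate, and analysed it at the generic point of each. For principal series there is Kato's criterion~\cite{Kat} and its Kac--Moody version by H\'ebert~\cite{He}. For the intermediate modules, the models are the criteria of Zelevinsky~\cite{Ze} and Tadi\'c~\cite{Ta} for $p$-adic groups.

In this paper we settle both questions for all quasi-polynomial representations of type ${\rm C}^\vee{\rm C}_r$, with no assumption on the parameters. The results are stated in the rest of the introduction. Section~\ref{prel} recalls what we need from~\cite{St}. Section~\ref{exist} treats the eigenfunctions. In Section~\ref{form} we construct a contravariant form and an operator of rank one, and in Section~\ref{codim} we compute the order of the Gram determinants along every hypersurface. The irreducibility criterion is deduced in Section~\ref{final}.

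We do not obtain an irreducibility criterion for the other root systems. Nor do we decide which individual eigenfunctions survive when some of them fail to exist.

\para{1.2}
We use the notation of~\cite{St}, recalled in Section~\ref{prel}. The field $\F$ has characteristic zero. The representation $\pi^\OO_t$ on $\F[\OO]$ is determined by a proper subset $J=J(\OO)$ of $\{0,\dots,r\}$ and by the torus element $\gamma=\mathfrak{s}_\OO t$. For an affine root $b\in\Phi$, let $\kappa_b=\widetilde{\mathbf{k}}_b$ and $\upsilon_b=\widetilde{\mathbf{k}}_{b/2}$ be the dual multiplicities. Call $b$ \emph{singular} if
\[
\gamma^{b^\vee}\in\{\pm1\}\qquad\text{and}\qquad \kappa_b-\kappa_b^{-1}+\gamma^{b^\vee}\bigl(\upsilon_b-\upsilon_b^{-1}\bigr)\neq0.
\]
With $\overline b$ the gradient of $b$, put
\[
\Psi_J:=\Bigl\{b\in\Phi^+ \Bigm| \overline b\notin\sum_{j\in J}\mathbb{R}_{\geq0}\,\overline{\alpha}_j\Bigr\}.
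\]

\begin{Main}\label{A}
For a root system of any type and arbitrary parameters, the following are equivalent.
\begin{enumerate}
\item For every $y\in\OO$, the $\pi_t^\OO(Y^\mu)$ have a monic joint eigenfunction of degree $y$.
\item The $\pi_t^\OO(Y^\mu)$ are simultaneously diagonalisable.
\item $\Psi_J$ contains no singular root.
\end{enumerate}
In type ${\rm C}_r$, these eigenfunctions all exist and are unique if and only if $q$ is not a root of unity and $s_b\gamma\neq\gamma$ for all $b\in\Psi_J$.
\end{Main}

Theorem~\ref{A} is proven in Section~\ref{exist}, by the intertwiner method of~\cite{Ch1,Ra}. Condition (3) is strictly weaker than the hypothesis of~\cite[Theorem~4.9]{St}. For instance, it allows $q$ to be a root of unity.

\para{1.3}
Now let the root system be of type ${\rm C}_r$, $r\geq1$, with parameters $q^{\frac12},k_0,u_0,k,k_r,u_r\in\F^\times$. Put $p:=k^2$ and
\[
a_1:=k_0k_r,\qquad a_2:=-k_r/k_0,\qquad a_3:=q^{\frac12}u_0u_r,\qquad a_4:=-q^{\frac12}u_r/u_0.
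\]
Cut the sequence $1,\dots,r$ between $i$ and $i+1$ for every $i\notin J$. If $0\in J$, set the first piece aside and let $m_3$ be its length. If $r\in J$, set the last piece aside and let $m_1$ be its length. All other $m_l$, $1\leq l\leq4$, are zero. Let $I_1,\dots,I_s$ be the remaining pieces, of lengths $n_1,\dots,n_s$. Then
\begin{equation}\label{gamma}
\gamma=\bigl(a_3,\dots,a_3p^{m_3-1};\ z_1,\dots,z_1p^{n_1-1};\ \dots;\ z_s,\dots,z_sp^{n_s-1};\ a_1^{-1}p^{1-m_1},\dots,a_1^{-1}\bigr),
\end{equation}
and $z_1,\dots,z_s\in\F^\times$ are free coordinates for the parameter $t$. Put $n_{-\beta}:=n_\beta$ and $z_{-\beta}:=z_\beta^{-1}p^{1-n_\beta}$. For $n,m\geq0$ define the sets of integers
\begin{align*}
\LL(n,m)&:=\{h\mid -n\leq h\leq m,\ h(h+n-m)>0\},\\
\LL^+(n,m)&:=\LL(n,m)\cup\{h\mid m-n<h\leq0\},\\
\LL^-(n,m)&:=\begin{cases}\{-1,0,\dots,n+m-1\}&\text{if }nm>0,\\ \{0,\dots,n+m-1\}&\text{if }nm=0.\end{cases}
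\end{align*}
For $n,m\geq1$, the condition $h\in\LL(n,m)$ says that the segments $[h+1,h+n]$ and $[1,m]$ are linked in the sense of~\cite{Ze}.

\begin{Main}\label{B}
The representation $\pi_t^\OO$ of type ${\rm C}^\vee{\rm C}_r$ is reducible if and only if at least one of the following holds. Here $\beta,\beta'\in\{\pm1,\dots,\pm s\}$, $l,l'\in\{1,2,3,4\}$ and $N\in\Z$.
\begin{enumerate}
\item[(a)] $q$ is a root of unity.
\item[(b)] $p\notin q^{\Z_{<0}}$, and $p^d\in q^{\Z_{<0}}$ for some $d$ with $2\leq d\leq\max\{n_1,\dots,n_s,m_1,m_3\}$.
\item[(c)] $z_\beta\in q^{\Z}p^hz_{\beta'}$ for some $|\beta|\neq|\beta'|$ and $h\in\LL(n_\beta,n_{\beta'})$.
\item[(d)] $z_\beta\in q^{\Z}p^ha_l$ for some $\beta$, $l$ and $h\in\LL^+(n_\beta,m_l)$.
\item[(e)] $q^Na_l=p^ha_{l'}$ for some $l\neq l'$ and $h\in\LL^+(m_l,m_{l'})$, where $N\geq0$ if $l'\leq2<l$, and $N\geq1$ otherwise.
\item[(f)] $q^Np^ja_la_{l'}=1$ for some $l\neq l'$ and $j\in\LL^-(m_l,m_{l'})$, where $N\geq1$ if $\{l,l'\}=\{1,2\}$, and $N\geq0$ otherwise.
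\end{enumerate}
\end{Main}

Theorem~\ref{B} is proven in Section~\ref{final}. The conditions do not depend on the field, so an irreducible $\pi_t^\OO$ is absolutely irreducible. The parameter $p$ may be a root of unity.

\para{1.4}
The polynomial representation is the case $s=0$, $m_1=r$. Let $\mathsf a=k_ru_r$, $\mathsf b=-k_r/u_r$, $\mathsf c=q^{\frac12}k_0u_0$ and $\mathsf d=-q^{\frac12}k_0/u_0$ be the Askey--Wilson parameters. For $l=2,3,4$, the products $a_1a_l$ are $\mathsf{ab},\mathsf{ac},\mathsf{ad}$ and the quotients $qa_1/a_l$ are $\mathsf{cd},\mathsf{bd},\mathsf{bc}$. Hence Theorem~\ref{B} specialises as follows.

\begin{MainCor}\label{C}
The polynomial representation of type ${\rm C}^\vee{\rm C}_r$ is reducible if and only if $q$ is a root of unity, or $p\notin q^{\Z_{<0}}$ and $p^d\in q^{\Z_{<0}}$ for some $2\leq d\leq r$, or one of
\[
q\,\mathsf{ab},\quad \mathsf{ac},\quad \mathsf{ad},\quad \mathsf{bc},\quad \mathsf{bd},\quad \mathsf{cd}
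\]
equals $q^{-N}p^{-j}$ for some $N\geq0$ and $0\leq j<r$.
\end{MainCor}

These hypersurfaces were found by Kasatani~\cite[Theorem~1.1]{Kas}. He also found hypersurfaces at whose generic points the representation is irreducible but not $Y$-semisimple. What is new in Corollary~\ref{C} is that it stays irreducible where those meet.

The proof of Theorem~\ref{B} uses determinants of a contravariant form, in the tradition of Shapovalov and Jantzen~\cite{Ja}. There is no one-dimensional highest weight space here, and nondegeneracy of the form does not by itself give irreducibility. We replace the highest weight space by an explicit polynomial in the Cherednik operators that acts with rank one on a generalised weight space. The use of very regular degrees in Section~\ref{deep} is modelled on~\cite{Ch2}.

\section{Preliminaries}\label{prel}

\subsection{The double affine Hecke algebra}
Let $\Phi_0$ be an irreducible reduced root system of rank $r$ with co-root lattice $Q^\vee$. The affine root system $\Phi=\Phi_0\times\Z$ has simple roots $\alpha_0,\dots,\alpha_r$, fundamental alcove $C_+$ and Weyl group $W$, which contains the translations $\tau(\lambda)$, $\lambda\in Q^\vee$. The group $W$ acts on $\mathbf{T}=\operatorname{Hom}(Q^\vee,\F^\times)$, with $\tau(\lambda)$ multiplying by $q^\lambda$, and on the algebra $\F[Q^\vee]$ of regular functions on $\mathbf T$. Put $\Pi(w)=\Phi^+\cap w^{-1}\Phi^-$.

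The algebra $\HH$ is generated by $T_0,\dots,T_r$ and the $x^\mu$, $\mu\in Q^\vee$. We use the dual generators
\[
S_j:=\widetilde\delta(T_j),\qquad Z^\mu:=\widetilde\delta(x^\mu)=Y^{-\mu},
\]
where $\widetilde\delta$ is the duality anti-isomorphism~\cite[Section~2.5]{St}. Write $\kappa_j,\upsilon_j$ for $\kappa_{\alpha_j},\upsilon_{\alpha_j}$, and put
\begin{equation}\label{g}
g_b(\xi):=\frac{\kappa_b-\kappa_b^{-1}+(\upsilon_b-\upsilon_b^{-1})\xi}{1-\xi^2}
=\kappa_b-\frac{(1-\kappa_b\upsilon_b\xi)(1+\kappa_b\upsilon_b^{-1}\xi)}{\kappa_b(1-\xi^2)}.
\end{equation}
Thus $b$ is singular precisely when $g_b$ has a pole at $\gamma^{b^\vee}$. Let $g_j$ be the rational function $\lambda\mapsto g_{\alpha_j}(\lambda^{\alpha_j^\vee})$ on $\mathbf T$. The defining relations of $\HH$ say that the $S_j$ satisfy the braid relations and $(S_j-\kappa_j)(S_j+\kappa_j^{-1})=0$, that $f\mapsto f(Z)$ is an algebra map on $\F[Q^\vee]$, and that
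\begin{equation}\label{cross}
f(Z)S_j-S_j\,(s_jf)(Z)=\bigl(g_j\cdot(f-s_jf)\bigr)(Z).
\end{equation}
Replacing $f$ by $s_jf$ shows that these relations are invariant under reversal of products. So $\HH$ has an anti-involution $*$ fixing all $S_j$ and $Z^\mu$. Write $S_w$ for the product of the $S_j$ along a reduced expression of $w$.

\subsection{The quasi-polynomial representation}\label{qp}
Let $\OO$ be a $W$-orbit in $Q^\vee\otimes\mathbb R$, let $c$ be its point in $\overline{C_+}$, and put $J=\{j\mid\alpha_j(c)=0\}$. Let $W^J=\{w\mid w\alpha_j\in\Phi^+\text{ for }j\in J\}$. The bijection $W^J\to\OO$, $w\mapsto wc$, carries the Bruhat order to the order on $\OO$ that defines degrees and lower order terms.

The representation $\pi_t^\OO$ acts on $M=\F[\OO]=\bigoplus_{y\in\OO}\F x^y$. The $x^\mu$ act by multiplication, and the $T_j$ act by truncated Demazure--Lusztig operators, whose matrix entries are Laurent polynomials in the parameters~\cite[Theorem~3.13]{St}. Put $\one:=x^c$. We use the following facts, which hold for all parameters~\cite[Corollaries~4.6 and~4.8, Proposition~5.5, Theorem~5.8]{St}.
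\begin{enumerate}
\item[(M1)] The map $t\mapsto\gamma=\mathfrak s_\OO t$ identifies the parameters $t$ with the $\gamma\in\mathbf T$ such that $\gamma^{\alpha_j^\vee}=(\kappa_j\upsilon_j)^{-1}$ for $j\in J$. The coordinates of $\mathfrak s_\OO$ are monomials in the Hecke parameters.
\item[(M2)] $M$ is induced from the character $S_j\mapsto\kappa_j$, $f(Z)\mapsto f(\gamma)$ of the subalgebra generated by the $S_j$, $j\in J$, and the $Z^\mu$. The canonical generator is $\one$.
\item[(M3)] For $w\in W^J$ we have $f(Z)x^{wc}=f(w\gamma)x^{wc}+\text{l.o.t.}$ Moreover $S_w\one$ has degree $wc$, and its leading coefficient is a monomial in the Hecke parameters.
\end{enumerate}
A vector $v$ has \emph{weight} $\lambda\in\mathbf T$ if $f(Z)v=f(\lambda)v$ for all $f$.

\subsection{Type ${\rm C}_r$}\label{typeC}
Here $Q^\vee=\Z^r$, and the pair $(\kappa_j,\upsilon_j)$ equals $(u_r,u_0)$ for $j=0$, $(k,k)$ for $0<j<r$, and $(k_r,k_0)$ for $j=r$. The monomials $\gamma^{\alpha_j^\vee}$ are $q^{\frac12}\gamma_1^{-1}$, $\gamma_j/\gamma_{j+1}$ and $\gamma_r$, respectively. So (M1) gives~\eqref{gamma}.

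We use the permutation model of $W$, cf.~\cite[Section~8.4]{BB}. Call the integers \emph{letters} and the points $\omega_N=\frac12+Nr$, $N\in\Z$, \emph{walls}. Let $\Gamma$ be the group generated by the reflections of $\mathbb R$ in the walls. Its translations are by multiples of $2r$. The words \emph{translate} and \emph{mirror image} will refer to $\Gamma$. Then $W$ is the group of permutations of $\Z$ commuting with $\Gamma$, and $s_j$ interchanges $j$ and $j+1$. We have $\tau(\lambda)(i)=i+2r\lambda_i$ for $1\leq i\leq r$.

The set $\Pi(w)$ is in bijection with the $\Gamma$-orbits of \emph{inverted pairs}, that is, of pairs $i<j$ with $w(i)>w(j)$. Long roots correspond to pairs of mirror images. Such a pair is inverted when $w$ moves its letters across the wall between them.

Extend the coordinates of $\gamma$, and likewise the $Z_i=Z^{\epsilon_i}$, to all $i\in\Z$ by
\[
\gamma_{1-i}=q\gamma_i^{-1},\qquad\gamma_{2r+1-i}=\gamma_i^{-1}.
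\]
Then $\gamma_{i+2r}=q^{-1}\gamma_i$ and $(w\gamma)_{w(i)}=\gamma_i$. We call $\gamma_i$ the \emph{colour} of the letter $i$. If $q$ is not a root of unity, each colour occurs finitely often, so the stabiliser of $\gamma$ in $W$ is finite.

Join $j$ to $j+1$ for $j\in J$, and do the same for all $\Gamma$-images of these pairs. This divides $\Z$ into finite intervals, the \emph{blocks}, and $W^J$ consists of the $w$ that are increasing on each block. The \emph{free} blocks are the $\Gamma$-images of $I_1,\dots,I_s$. The other blocks are symmetric about a wall. A $\Gamma$-orbit of blocks is a \emph{family}. Its \emph{size} is $n_\beta$ for a free family, and the half-length $m_1$ or $m_3$ otherwise.

Attach the indices $l=1,2$ to the walls $\omega_N$ with $N$ odd, and $l=3,4$ to those with $N$ even. For each such pair $(\omega_N,l)$ we define two \emph{half strings}, which may be empty.
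\begin{itemize}
\item The \emph{right string} consists of the $m_l$ letters immediately to the right of $\omega_N$. Its \emph{wall colour} and its \emph{initial colour} are both $\theta=q^{-\lfloor N/2\rfloor}a_l$.
\item The \emph{left string} is its mirror image in $\omega_N$. Its wall colour is $\theta'=q^{1-N}\theta^{-1}$, and its initial colour is $p^{1-m_l}\theta'$.
\end{itemize}
A \emph{string} is a half string or a free block. The initial colour of a free block is the colour of its first letter. The colours of a string with initial colour $z$ are $z,zp,zp^2,\dots$ from left to right. An element of $W$ lies in $W^J$ if and only if it is increasing on each string and keeps each half string on its own side of its wall.

\section{Existence of the quasi-polynomial eigenfunctions}\label{exist}

In this section the root system is arbitrary.

\begin{Lemma}\label{psi}
$\Psi_J=\bigcup_{w\in W^J}\Pi(w)$.
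\end{Lemma}

\begin{proof}
We have $w\in W^J$ if and only if $w^{-1}C_+$ lies in the open cone $\{\alpha_j>0,\ j\in J\}$, whose closure contains $c$ as a vertex. So $b\in\Phi^+$ lies in the union if and only if it takes a negative value on this cone. Since $b(c)\geq0$, Farkas' lemma shows that this happens exactly when $b\in\Psi_J$.
\end{proof}

If $v$ has weight $\lambda$ and $g_j$ is regular at $\lambda$, then~\eqref{cross} shows that $(S_j-g_j(\lambda))v$ has weight $s_j\lambda$. Let $w=s_{j_\ell}\cdots s_{j_1}\in W^J$ be a reduced expression. Then $\Pi(w)$ consists of the roots $b_i=s_{j_1}\cdots s_{j_{i-1}}\alpha_{j_i}$. If none of them is singular, put
\begin{equation}\label{ew}
e_w:=\bigl(S_{j_\ell}-g_{b_\ell}(\gamma^{b_\ell^\vee})\bigr)\cdots\bigl(S_{j_1}-g_{b_1}(\gamma^{b_1^\vee})\bigr)\one.
\end{equation}
This vector has weight $w\gamma$. By (M2) and (M3) it equals $S_w\one+\text{l.o.t.}$, so it has degree $wc$.

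\begin{proof}[Proof of Theorem~\ref{A}]
Formula~\eqref{ew} and Lemma~\ref{psi} give (3)$\Rightarrow$(1), and (1)$\Rightarrow$(2) is clear.

Suppose that (3) fails. Choose $w\in W^J$ of minimal length such that $\Pi(w)$ contains a singular root, and write $w=s_jw'$ with $w'<w$. Then $v=e_{w'}$ is defined and nonzero, and $g_{\alpha_j}$ has a simple pole at $\xi_0=(w'\gamma)^{\alpha_j^\vee}=\pm1$. By~\eqref{cross},
\[
(Z^{\alpha_j^\vee}-\xi_0)v=0,\qquad (Z^{\alpha_j^\vee}-\xi_0)S_jv=\bigl(g_{\alpha_j}(\xi)(\xi-\xi^{-1})\bigr)\big|_{\xi=\xi_0}\,v\neq0.
\]
Hence (2) fails.

Now take type ${\rm C}_r$. If $q^N=1$ with $N\geq1$, choose a nonzero $\lambda\in N\Z^r$ with $\overline\alpha_j(\lambda)\leq0$ for $j\in J$. Then $1<\tau(\lambda)$ in $W^J$, and both elements give the weight $\gamma$. If $s_b\gamma=\gamma$ with $b\in\Psi_J$, then Lemma~\ref{psi} provides $w<ws_b$ in $W^J$, again with equal weights. In both cases existence and uniqueness cannot both hold.

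Conversely, suppose that $q$ is not a root of unity. The stabiliser $W_\gamma$ consists of the colour preserving permutations. It is a product of symmetric and hyperoctahedral groups, generated by the reflections it contains. Let $w\neq w'$ in $W^J$ have $w\gamma=w'\gamma$. The alcoves $w^{-1}C_+$ and $w'^{-1}C_+$ differ by a nontrivial element of $W_\gamma$, so they are separated by the hyperplane of a reflection $s_b\in W_\gamma$ with $b\in\Phi^+$. Then $b\in\Pi(w)\cup\Pi(w')\subseteq\Psi_J$. If there is no such $b$, the weights are therefore distinct, and (M3) gives existence and uniqueness.
\end{proof}

\section{The contravariant form}\label{form}

From now on the root system is of type ${\rm C}_r$. In Sections~\ref{form} and~\ref{codim} we assume that the given value of $q$ is not a root of unity.

\subsection{The generic module}
Regard $q^{\frac12},k_0,u_0,k,k_r,u_r,z_1,\dots,z_s$ as indeterminates. Let $A$ be the ring of Laurent polynomials in them over $\F$, and $K$ its fraction field. The given values define a maximal ideal $\mm\subset A$. The generators of $\HH$ preserve the free $A$-module $M_A=A[\OO]$, which has basis $\{S_w\one\}_{w\in W^J}$ by (M3). For an $A$-algebra $R$ put $M_R=R\otimes_AM_A$. For a prime ideal $\pp$, let $M(\pp)$ be the module over the residue field of $\pp$. We wish to know whether $M(\mm)$ is irreducible.

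In $A$ all colours are distinct, so $\gamma$ has trivial stabiliser. Thus $M_K$ has the basis of weight vectors $e_w$, $w\in W^J$, and its weights are distinct. Comparing weights gives
\begin{equation}\label{Se}
\bigl(S_j-g_j(w\gamma)\bigr)e_w\in\begin{cases}Ke_{s_jw}&\text{if }s_jw\in W^J,\\ \{0\}&\text{otherwise.}\end{cases}
\end{equation}
Let $\pr\colon M_K\to K$ be the coefficient of $e_1=\one$.

\begin{Lemma}\label{gram}
The formula $B(h\one,v):=\pr(h^*v)$, $h\in\HH$, defines a bilinear form on $M_K$ with $B(hv',v)=B(v',h^*v)$. The $e_w$ are orthogonal. Up to a unit of $A$, the value $\NN_w:=B(e_w,e_w)$ is a product over the $\Gamma$-orbits of inverted pairs $\{i,j\}$ of $w$. The factor of $\{i,j\}$ is
\[
\frac{(1-p\gamma_i/\gamma_j)(1-p\gamma_j/\gamma_i)}{(1-\gamma_i/\gamma_j)^2}\qquad\text{or}\qquad
\frac{\prod_\theta(1-\gamma_i/\theta)(1-\gamma_j/\theta)}{(1-\gamma_i/\gamma_j)^2}.
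\]
The second expression applies when $i$ and $j$ are mirror images in a wall, and $\theta$ then runs over the wall colours of the two right strings at that wall.
\end{Lemma}

\begin{proof}
We have $\pr(f(Z)v)=f(\gamma)\pr(v)$. By~\eqref{Se} we also have $\pr(S_jv)=\kappa_j\pr(v)$ for $j\in J$. So $B$ is well defined by (M2). Contravariance is clear, and it implies orthogonality.

Let $w<s_jw$ in $W^J$. Put $\xi=(w\gamma)^{\alpha_j^\vee}$, $g=g_{\alpha_j}(\xi)$ and $g'=g_{\alpha_j}(\xi^{-1})$. Then $g+g'=\kappa_j-\kappa_j^{-1}$, so that $(S_j-g')(S_j-g)=(\kappa_j-g)(\kappa_j-g')$. By orthogonality,
\[
\NN_{s_jw}=B\bigl(e_w,(S_j-g)e_{s_jw}\bigr)=B\bigl(e_w,(S_j-g')e_{s_jw}\bigr)=(\kappa_j-g)(\kappa_j-g')\,\NN_w.
\]
By~\eqref{g}, the new factor is the one attached to the pair $\{w^{-1}(j),w^{-1}(j+1)\}$.
\end{proof}

\subsection{Localisation}
Let $\pp\subseteq\mm$ be prime. Two elements $w,w'\in W^J$ are in the same \emph{$\pp$-class} if $w\gamma\equiv w'\gamma$ modulo $\pp$. The classes are finite. For a class $\CC$, let $P_\CC$ be the projection of $M_K$ onto the span of the $e_w$, $w\in\CC$, along the other $e_w$.

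\begin{Lemma}\label{local}
Let $R=A_\pp$. On any given finitely generated submodule of $M_R$, the projection $P_\CC$ agrees with $f(Z)$ for some $f\in R[Q^\vee]$. The vectors $v_w:=P_\CC S_w\one$, $w\in\CC$, form an $R$-basis of $P_\CC M_R$. Each $v_w$ has degree $wc$ and invertible leading coefficient. The Gram determinant of $B$ in this basis is $\prod_{w\in\CC}\NN_w$.
\end{Lemma}

\begin{proof}
The evaluation maps $R[Q^\vee]\to R$ at weights from different classes have comaximal kernels. The Chinese remainder theorem gives the first claim. In particular $M_R=\bigoplus_\CC P_\CC M_R$. We have
\[
v_w\in e_w+\sum_{w'\in\CC,\ w'<w}Ke_{w'},
\]
and the other claims follow from this and (M3).
\end{proof}

For a prime $D\subseteq\mm$ of height one, let $\rho_D(w)$ be the average of $\ord_D\NN_{w'}$ over the $D$-class of $w$.

\begin{Lemma}\label{red}
Suppose that $D\subseteq\mm$ has height one and that $\rho_D$ is not constant. Then $M(\mm)$ is reducible.
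\end{Lemma}

\begin{proof}
The values of $B$ on $M_{A_D}$ lie in $\pr(M_{A_D})$, which is finitely generated by Lemma~\ref{local}. So some multiple $aB$, $a\in K^\times$, takes values in $A_D$ and is nonzero modulo $D$. If $M(D)$ were irreducible, $aB$ would be nondegenerate modulo $D$. Lemma~\ref{local} would then give $\rho_D(w)=-\ord_Da$ for all $w$. Hence $M(D)$ is reducible.

Since some $\ord_D\NN_w$ is nonzero, $D$ contains one of the binomials in Lemma~\ref{gram}. In characteristic zero this binomial is not in $\mm^2$, so it is part of a regular system of parameters of $A_\mm$. We obtain a chain of primes $D=\pp_1\subset\pp_2\subset\dots\subset\mm$ such that each $V=(A/\pp_i)_{\pp_{i+1}}$ is a discrete valuation ring.

Let $L$ be a nonzero proper submodule of $M(\pp_i)$. By Lemma~\ref{local} for $\mm$, the module $L\cap M_V$ is the direct sum of its intersections with the free $V$-modules $P_\CC M_V$ of finite rank. These intersections are saturated, so their ranks are preserved under reduction. Thus $L\cap M_V$ reduces to a nonzero proper submodule of $M(\pp_{i+1})$, and the lemma follows by induction.
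\end{proof}

\subsection{Separating the free blocks}

\begin{Lemma}\label{shift}
Multiplying the values of the $z_\beta$ by powers of $q$ does not affect the irreducibility of $M(\mm)$.
\end{Lemma}

\begin{proof}
The new weight is $u\gamma$, where $u$ is a translation that fixes $\alpha_j$ for all $j\in J$. So $u\in W^J$ and $W^Ju=W^J$. For $j\in J$ we have $s_ju=us_j\notin W^J$ and $g_j(u\gamma)=\kappa_j$. Hence $S_je_u=\kappa_je_u$ by~\eqref{Se}.

Rescale $e_u$ so that it lies in $M_A$, and let $N$ be maximal with $e_u\in\mm^NM_A$. Applying a suitable linear functional on $\mm^N/\mm^{N+1}$ gives a nonzero vector in $M(\mm)$ that satisfies the same eigenvalue equations. By (M2) there is a nonzero homomorphism from the new module to $M(\mm)$. By (M3), corresponding generalised weight spaces of the two modules have the same finite dimension. So if the new module is irreducible, the homomorphism is an isomorphism. The converse follows by symmetry.
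\end{proof}

Fix a total order $\prec$ on the families in which sizes are weakly increasing. Replace each $z_\beta$ by $q^{-N_\beta}z_\beta$, where the $N_\beta$ are large and grow rapidly along $\prec$. This does not affect the conditions in Theorem~\ref{B}. We claim that it achieves the following, which we assume from now on.
\begin{enumerate}
\item[(S)] Let $\X$ be a translate of $I_\beta$. Let $\Y$ be a half string, or a free block in a family $\preceq\beta$ that is not a translate of $\X$. If the quotient of their initial colours is $p^h$ modulo $\mm$, with $|h|\leq r$, then $\Y$ lies to the right of $\X$.
\end{enumerate}
Here an empty string is located at its wall. Indeed, given $h$, at most one string in each of the finitely many translation classes satisfies the relation, because $q$ is not a root of unity. The replacement moves this solution to the right by $2rN_\beta$, by $4rN_\beta$, or by $2r(N_\beta\pm N_{\beta'})$ with $\beta'\prec\beta$.

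\subsection{An operator of rank one}
For each family $\beta$ choose a block, taking $I_\beta$ if the family is free, and let $i_\beta$ be its last letter. Define the finite set
\[
\Omega_\beta:=\{i>i_\beta\mid i\text{ lies in a family}\preceq\beta,\ \gamma_i\equiv\gamma_{i_\beta}\bmod\mm\},
\]
and let $\Omega_\beta^+$ consist of those of its letters that lie in right strings. Divide $\prod_{i\in\Omega_\beta}(\zeta-Z_i)$ by $\prod_{i\in\Omega^+_\beta}(\zeta-\gamma_i)$ with remainder, as polynomials in $\zeta$. Let $F_\beta\in A[Q^\vee]$ be the quotient, evaluated at $\zeta=\gamma_{i_\beta}$, and put $F:=\prod_\beta F_\beta$. Then
\begin{equation}\label{Fgamma}
F(\gamma)=\prod_\beta\ \prod_{i\in\Omega_\beta\setminus\Omega_\beta^+}(\gamma_{i_\beta}-\gamma_i)\neq0.
\end{equation}

\begin{Lemma}\label{vanish}
If $w\neq1$ lies in the $\mm$-class $\CC_1$ of $1$, then $F(w\gamma)=0$ in $A$.
\end{Lemma}

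\begin{proof}
Let $w\in\CC_1$ with $F(w\gamma)\neq0$. Then $w$ preserves colours modulo $\mm$. We show by downward induction that $w$ fixes every family pointwise. Suppose that it fixes all families $\succ\beta$.

A letter of $\Omega_\beta^+$ stays to the right of its wall, and this wall lies to the right of $i_\beta$. Hence $w(\Omega_\beta^+)\subseteq\Omega_\beta$. So at $w\gamma$ the division is exact, and
\[
F_\beta(w\gamma)=\prod_{i\in w^{-1}(\Omega_\beta)\setminus\Omega_\beta^+}(\gamma_{i_\beta}-\gamma_i).
\]
As this is nonzero, $w(i_\beta)\notin\Omega_\beta$, which means that $w(i_\beta)\leq i_\beta$. Since $w$ is increasing on the block of $i_\beta$, we get $w(i)\leq i$ on the whole block.

If the block is symmetric about a wall, then by symmetry also $w(i)\geq i$, so the block is fixed. If it is free, then (S) shows that $w$ maps the union of its translates into itself. On this union $w(i)\leq i$, and $w$ has finite order. So $w$ is the identity there, and hence on the whole family.
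\end{proof}

\begin{Proposition}\label{irr}
The form $F(\gamma)B$ takes values in $A_\mm$ on $M_{A_\mm}$. Suppose that $\rho_D(w)=-\ord_DF(\gamma)$ for all $w\in W^J$ and all primes $D\subseteq\mm$ of height one. Then $M(\mm)$ is irreducible.
\end{Proposition}

\begin{proof}
Let $v\in M_{A_\mm}$ and $w\in W^J$. By Lemma~\ref{vanish},
\begin{equation}\label{rankone}
F(Z)P_{\CC_1}S_w^*v=F(\gamma)B(S_w\one,v)\,\one.
\end{equation}
The left side lies in $M_{A_\mm}$, which proves the first claim.

On an $\mm$-class $\CC$, the Gram determinant of $F(\gamma)B$ is $\prod_{w\in\CC}F(\gamma)\NN_w$. Since $\CC$ is a union of $D$-classes, this determinant has order zero at every $D$. It is therefore a unit of the factorial ring $A_\mm$. So if $v$ is nonzero modulo $\mm$, the scalar in~\eqref{rankone} is a unit for some $w$. By Lemma~\ref{local}, every nonzero submodule of $M(\mm)$ then contains the generator $\one$.
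\end{proof}

\section{The Gram determinants in codimension one}\label{codim}

Fix a prime $D\subseteq\mm$ of height one. We write $\equiv$ for congruence modulo $D$, and put $\rho=\rho_D$ and $o_F=\ord_DF(\gamma)$. The symbol $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise. This section is devoted to the following result.

\begin{Proposition}\label{key}
If the parameters modulo $D$ satisfy one of the conditions \textup{(b)--(f)} of Theorem~\ref{B}, then $\rho$ is not constant. Otherwise $\rho(w)=-o_F$ for all $w\in W^J$.
\end{Proposition}

\subsection{Related strings}
The binomials in Lemma~\ref{gram} and in~\eqref{Fgamma} have only simple zeros. So $\ord_D\NN_w$ is the sum of the following contributions, each counted once per $\Gamma$-orbit.
\begin{enumerate}
\item[(i)] An inverted pair $\{i,j\}$ of letters that are not mirror images contributes
\[
[\gamma_i\equiv p\gamma_j]+[\gamma_j\equiv p\gamma_i]-2[\gamma_i\equiv\gamma_j].
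\]
\item[(ii)] An inverted pair of mirror images contributes $-2[\gamma_i\equiv\gamma_j]$.
\item[(iii)] A letter and a half string contribute $1$ if the letter crosses the wall of the half string and its colour is congruent to the wall colour.
\end{enumerate}
Likewise, $o_F$ counts the pairs $(i_\beta,i)$ such that $\gamma_i\equiv\gamma_{i_\beta}$ and $i>i_\beta$ lies in a family $\preceq\beta$ but not in a right string.

Call two different strings \emph{related} if the quotient of their initial colours is congruent to a power of $p$. All contributions to $\ord_D\NN_w$ and $o_F$ come from related strings, and each of (b)--(f) produces related strings. If there are none, Proposition~\ref{key} is trivial.

An initial colour is a monomial in $q$ and $p$ times one of the $z_\beta^{\pm1}$ or $a_l^{\pm1}$. This last factor determines the string up to translation. The elements $q,p,z_\beta,a_l$ are algebraically independent in $A$. As $D$ has height one, their multiplicative relations modulo $D$ form a group of rank at most one. This leaves two possibilities.
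\begin{itemize}
\item Only translates are related, and $p^d\equiv q^{-N}$ with $d\geq1$ minimal and $N\neq0$.
\item The related pairs form a single $\Gamma$-orbit, and do not consist of translates. Then $q$ and $p$ are multiplicatively independent modulo $D$, and each string is related to at most one other.
\end{itemize}
We treat the first in Section~\ref{deep} and the second in Sections~\ref{paths} and~\ref{cases}.

\subsection{Deep elements and related translates}\label{deep}
The displacement $w(i)-i$ is $2r$-periodic and changes sign under mirror images. For $w\in W^J$ it is weakly increasing along blocks. Call $w\in W^J$ \emph{deep} if the displacements of $1,\dots,2r$ are pairwise far apart, in terms of a sufficiently large bound depending on $D$.

\begin{Lemma}\label{deeplem}
Suppose that every deep $w$ is alone in its $D$-class and has $\ord_D\NN_w=-o_F$. Then $\rho(w)=-o_F$ for all $w\in W^J$.
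\end{Lemma}

\begin{proof}
The form $F(\gamma)B$ takes values in $A_D$. Suppose that its radical in $M(D)$ contains a nonzero vector. The radical is a submodule, so we may multiply this vector by $x^\mu$, with $\mu$ far from all root hyperplanes of $\Phi_0$. All exponents $wc$ occurring in the product then have $w$ deep. Take a maximal one. By Lemma~\ref{local} the radical contains $v_w$. But $F(\gamma)B(v_w,v_w)=F(\gamma)\NN_w$ is a unit of $A_D$, a contradiction. So all Gram determinants of $F(\gamma)B$ are units of $A_D$.
\end{proof}

Suppose now that only translates are related. For $j\geq0$ put
\[
\nu(j):=[\,q^{N'}p^j\equiv1\text{ for some }N'\geq1\,]=[\,N>0,\ j>0,\ d\mid j\,].
\]
Consider a free block or right string $\x_1<\dots<\x_n$, and let $w$ be deep. For $N'\geq1$ in the bounded range that matters, $\x_i$ and $\x_{i'}+2rN'$ are inverted exactly when $i>i'$. The quotient of their colours is $q^{N'}p^{i-i'}$. So this family contributes to (i) the amount
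\begin{equation}\label{taylor}
\sum_{e=1}^{n-1}(n-e)\bigl(\nu(e+1)-2\nu(e)+\nu(e-1)\bigr)=\nu(n)-n\nu(1).
\end{equation}
A free family contributes $\sum_{j<n}\nu(j)$ to $o_F$, and nothing to (iii). The letters of a right string move far to the right, so its family contributes $\sum_{j<n}\nu(j)$ to (iii), and nothing to $o_F$. Hence
\begin{equation}\label{typeI}
\ord_D\NN_w+o_F=\sum_{\text{families}}\Bigl(\sum_{j=1}^n\nu(j)-n\nu(1)\Bigr),
\end{equation}
where $n$ is the size of the family.

The $D$-class of $w$ consists of the $w\phi\in W^J$ with $\phi$ preserving colours modulo $D$. Such a $\phi$ has bounded displacements. It sends $\x_i$ to a translate of $\x_{\pi(i)}$, for a permutation $\pi$ with $d\mid\pi(i)-i$. If $w\phi\in W^J$, its displacements increase along the string. This forces $\pi$ to be increasing on each residue class modulo $d$. So $\pi=1$ for every string, and $\phi=1$. Thus $w$ is alone in its class. This argument only needs the displacements of $\x_i$ and $\x_{i'}$ to be far apart when $i\neq i'$ and $d\mid i-i'$.

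If (b) fails modulo $D$, then $N<0$, or $d=1$, or $d$ exceeds all sizes. In each case~\eqref{typeI} vanishes, and Lemma~\ref{deeplem} applies.

If (b) holds modulo $D$, then $N>0$ and $2\leq d\leq n$ for some family. Choose a translation $w'\in W^J$ that is deep, except that $\x_1,\dots,\x_d$ have the same large displacement. It is still alone in its class. By~\eqref{taylor} with $n=d$, the order of $\NN_{w'}$ is smaller than that of a deep element by $\nu(d)-d\nu(1)=1$. So $\rho$ is not constant.

\subsection{Lattice paths}\label{paths}
Suppose now that there is one orbit of related pairs, represented by
\[
\X=(\x_1<\dots<\x_n),\qquad \Y=(\y_1<\dots<\y_m).
\]
Let the quotient of their initial colours be congruent to $p^h$, so that $\gamma_{\x_i}/\gamma_{\y_j}\equiv p^{h+i-j}$. Put $h':=h+n-m$.

There are no contributions, and (b)--(f) all fail, in each of these situations:
\begin{itemize}
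\item $h\notin[-n,m]$, or both strings are empty;
\item both are half strings at the same wall;
\item both are right strings and the one on the left is empty, or the mirror image of this;
\item one is a left string and the other is a right string further to the right.
\end{itemize}
We exclude them. In particular $|h|\leq r$, so (S) applies.

For the rest of this subsection $\X$ lies to the left of $\Y$. Given $w\in W^J$, read the letters of $\X\cup\Y$ in the order of their images. Draw a path that starts at height $h$, steps up for each letter of $\X$, and steps down for each letter of $\Y$. It ends at height $h'$. Let $U$ and $V$ be the numbers of down steps ending at heights $0$ and $-1$, respectively. Put
\[
\langle e\rangle:=[e=1]+[e=-1]-2[e=0],\qquad \Sigma(w):=\sum_{w(\x_i)>w(\y_j)}\langle h+i-j\rangle.
\]
For fixed $j$ the sum over $i$ telescopes. If the step $\y_j$ ends at height $e$, it equals
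\[
[e=0]-[e=-1]+[h+n-j=-1]-[h+n-j=0].
\]
Summing over $j$ gives
\begin{equation}\label{Sigma}
\Sigma(w)=[h+n=0]-[h'=0]+U-V.
\end{equation}

The letters of a half string are confined to one side of its wall. The \emph{zone} is the interval of positions allowed to both $\X$ and $\Y$. The \emph{middle} of the path is the part formed by the letters with images in the zone. Let it run from height $h_0$ to height $h_1$. Put $\varepsilon=1$ if it meets height $0$, endpoints included, and $\varepsilon=0$ otherwise.

\begin{Lemma}\label{reflect}
The middle starts and ends at the same steps and heights for all elements of a $D$-class, and $\varepsilon$ is constant on the class. A class is a singleton if $\varepsilon=0$ or if the middle has no steps. If $\varepsilon=1$, then reflecting the middle between its first and last zero defines an involution of the class. The average over the class of the part of $U-V$ coming from the middle is
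\[
\varepsilon\bigl([h_0>0]-[h_1<0]\bigr).
\]
\end{Lemma}

\begin{proof}
A permutation $\phi\in W$ preserving colours modulo $D$ interchanges some of the pairs $\x_i,\y_{i+h}$, together with their $\Gamma$-images. So the set $w(\X\cup\Y)$ is the same throughout a class. Only one of the two strings can occupy either side of the zone, which gives the first claim.

Suppose that $w,w\phi\in W^J$ with $\phi\neq1$. Let $\x_i,\y_{i+h}$ be the first pair interchanged. Both images $w(\x_i)$ and $w(\y_{i+h})$ lie in the zone. The earlier letters of the two strings are fixed by $\phi$. Since $w$ and $w\phi$ are both increasing on strings, the images of these letters precede both $w(\x_i)$ and $w(\y_{i+h})$. So the middle passes through height $h+(i-1)-(i+h-1)=0$. This proves the claims on $\varepsilon$ and on singletons.

Between two zeros the path reads letters $\x_i,\dots,\x_{i'}$ and $\y_{i+h},\dots,\y_{i'+h}$. Interchanging these pairs reflects that piece of the path, and the result is again in $W^J$. If $\Y$ is a mirror image of $\X$, the path is symmetric, so the interchange is compatible with $\Gamma$.

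Each positive excursion contributes $1$ to $U-V$ and each negative one contributes $-1$. These cancel under the involution. The part before the first zero contributes $[h_0>0]$, and the part after the last zero contributes $-[h_1<0]$. If $\varepsilon=0$, the middle contributes nothing.
\end{proof}

Let $w_\infty\in W^J$ be a translation that moves $\X$ far to the right, moves $\Y$ far to the left if it is a left string, and fixes the other families. The path of $1$ goes up and then down, while that of $w_\infty$ goes down and then up. By~\eqref{Sigma},
\begin{equation}\label{Sinf}
\Sigma(w_\infty)=[h+n=0]-[h'=0]+[h=m]-[h=0].
\end{equation}

\subsection{The related pairs}\label{cases}
Up to $\Gamma$, the following five cases remain. Case 1 concerns condition (c), Cases 2 and 3 concern (d) and (e), and Case 4 concerns (f). The ranges of $N$ in (e) and (f) say precisely that the wall of $\Y$ lies strictly to the right of the wall of $\X$. In Case 5 none of the conditions holds.

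\medskip\noindent\emph{Case 1: free blocks in different families.}
Condition (c) is invariant under interchanging the blocks and under mirror images. So we may take $\X$ to be a translate of the $I_\beta$ that is larger for $\prec$. Then $n\geq m\geq1$, and $\X$ is to the left of $\Y$ by (S). We have $o_F=[-m<h'\leq0]$. By~\eqref{Sigma} and Lemma~\ref{reflect},
\[
\rho=[h+n=0]-[h'=0]+\varepsilon\bigl([h>0]-[h'<0]\bigr).
\]
If $h\notin\LL(n,m)$, then $h\leq0\leq h'$, and $\rho=-[h'=0]=-o_F$. If $h\in\LL(n,m)$, then $h$ and $h'$ have the same strict sign, and exactly one of the paths of $1$ and $w_\infty$ meets height $0$. So $\rho(1)\neq\rho(w_\infty)$.

\medskip\noindent\emph{Case 2: $\Y$ is a right string, and $\X$ is a free block or a nonempty right string to the left of $\Y$.}
By (S), a free $\X$ is a translate of some $I_\beta$. Hence $o_F=0$. The path rises from $h$ to $h_0$ before the middle begins, and $h_1=h'$. Contribution (iii) equals $[h_0\leq0<h+n]$. Since $h_0\leq h+n$, we get
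\[
\rho=[h_0\leq0\leq h+n]-[h'=0]+\varepsilon\bigl([h_0>0]-[h'<0]\bigr).
\]
We have $\varepsilon=1$ whenever $0$ lies weakly between $h_0$ and $h'$. Also $h+n\geq0$. So the formula simplifies to
\[
\rho=\begin{cases}\varepsilon&\text{if }h'>0,\\ 0&\text{if }h'=0,\\ 1-\varepsilon&\text{if }h'<0.\end{cases}
\]
For $w=1$ the middle descends from $h+n$ to $h'$, so $\rho(1)=0$. For $h\in[-n,m]$, the condition $h\in\LL^+(n,m)$ means that $h'>0$, or that $h,h'<0$. In both cases $\rho(w_\infty)=1$. Otherwise $h'=0$, or $h'<0\leq h\leq h_0$, and $\rho$ vanishes identically.

\medskip\noindent\emph{Case 3: $\Y$ is a right string, and $\X$ is a free block to the right of $\Y$.}
By (S), $\X$ is a mirror image of some $I_\beta$. The possible relative orders of $w(\X)$, $w(\Y)$ and the wall are those of Case 2. But the inverted pairs, and the letters crossing the wall, are now complementary to those of Case 2. So $\rho=T-\rho'$, where $\rho'$ is given by the formula of Case 2 and $T$ is the sum of all possible contributions. By~\eqref{Sinf},
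\[
T=\Sigma(w_\infty)+[h\leq0<h+n]=[h<0]-[h'=0]+[h=m].
\]
Both extreme orders occur, so $\rho$ is not constant if $h\in\LL^+(n,m)$.

Suppose that $h\notin\LL^+(n,m)$. Then $h'=0$ or $h'<0\leq h$. In particular $h\neq m$, and
\[
\rho=T=-[h'=0]\,[n\leq m].
\]
If $\Y$ is nonempty and its family is $\succ\beta$, then $n\leq m$, and $o_F$ records whether $\y_m$ has the colour of a letter of $\X$. So $o_F=[m-n\leq h<m]=[h'=0]$. Otherwise $n\geq m$. Passing to mirror images, $o_F$ then records whether $\x_1$ has the colour of a letter of $\Y$. So $o_F=[0\leq h<m]$. Here $h'\geq h$, which forces $h'=0$, and hence $o_F=[h'=0]\,[n=m]$. In both cases $\rho=-o_F$.

\medskip\noindent\emph{Case 4: $\X$ is a right string, and $\Y$ is a left string further to the right, with a different index $l$.}
The wall colour of $\Y$ is congruent to $p^j$ times that of $\X$, where $j=m-1-h$. Condition (f) says that $j\in\LL^-(n,m)$.

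If one string is empty, we may assume by symmetry that $m=0$. Then all classes are singletons, $o_F=0$, and only (iii) contributes. If $0\leq j<n$, then $\rho(1)=0$ and $\rho(w_\infty)=1$. Otherwise $\rho$ vanishes identically.

Let $n,m\geq1$. Since $-n\leq h\leq m$, condition (f) holds. Put $\rho_*=[h+n=0]-[h'=0]$. In the class of $1$ all letters stay in the zone, so
\[
\rho(1)-\rho_*=\varepsilon\bigl([h>0]-[h'<0]\bigr),\qquad \varepsilon=[\min(h,h')\leq0].
\]
The element $w_\infty$ is alone in its class, and its contribution (iii) is $[0\leq h<m]+[m-n\leq h<m]$. By~\eqref{Sinf},
\[
\rho(w_\infty)-\rho_*=[h>0]+[h'\geq0]\,[h<m].
\]
If $h,h'>0$, then $\rho(w_\infty)-\rho(1)\geq1$. Otherwise $h<m$, and the difference is $1$. So $\rho$ is not constant.

\medskip\noindent\emph{Case 5: $\Y$ is a mirror image of $\X$.}
Take $\X$ to be the string on the left. It is either a right string or, by (S), a translate of some $I_\beta$. We have $m=n$, $h'=h$ and $o_F=[-n<h\leq0]$.

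Let $h_*$ be the height of the path after $n$ steps. The inverted pairs of mirror images have colour quotients $p^e$ with $e=h_*+1,h_*+3,\dots,h+n-1$. Each of them occurs once in $\Sigma(w)$, while every other $\Gamma$-orbit of inverted pairs occurs twice. Since $\langle e\rangle+4[e=0]=\sgn(e+1)-\sgn(e-1)$, the sum of the contributions (i) and (ii) is
\begin{equation}\label{mirror}
\tfrac12\bigl(\Sigma(w)+\sgn h_*-\sgn(h+n)\bigr).
\end{equation}

Let $\X$ be free. If $\varepsilon=0$, then $\sgn h_*=\sgn h$. If $\varepsilon=1$, then the involution of Lemma~\ref{reflect} changes the sign of $h_*$. So $U-V+\sgn h_*$ has average $\sgn h$ on every class, and
\[
2\rho=[h=-n]-[h=0]+\sgn h-\sgn(h+n)=-2\,[-n<h\leq0]=-2o_F.
\]

Let $\X$ be a right string and let $w$ be deep. No letter of $\X\cup\Y$ has its image in the zone, so $w$ is alone in its class. Its path is that of $w_\infty$, and $h_*=h-n$. By~\eqref{Sinf}, the expression~\eqref{mirror} equals $-[h=0]-[\,|h|<n\,]$. Contribution (iii) is $[0\leq h<n]$. The total is $-[-n<h\leq0]=-o_F$, and Lemma~\ref{deeplem} applies.

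\medskip
This completes the proof of Proposition~\ref{key}.\qed

\section{The irreducibility criterion}\label{final}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose first that $q^N=1$ with $N\geq1$. The Laurent polynomial $\sum_i(x_i^N+x_i^{-N})$ is $W$-invariant, hence central in $\HH$. It is not a unit, and $\F[\OO]$ is free over $\F[x^{\pm1}]$. So its image in $\F[\OO]$ is a nonzero proper submodule.

Now let $q$ not be a root of unity. By Lemma~\ref{shift} we may assume (S). We claim that one of (b)--(f) holds modulo $\mm$ if and only if one of them holds modulo some prime $D\subseteq\mm$ of height one.

Each of (c)--(f) asserts the vanishing of one of a list of binomials, so for these the claim is clear. Suppose that (b) holds modulo $\mm$, with $p^d=q^{-N}$. Then it holds modulo any height one prime $D\subseteq\mm$ containing $1-q^Np^d$. Conversely, let (b) hold modulo $D$, with $p^d\equiv q^{-N}$. If $p=q^{-N'}$ modulo $\mm$, then $N=dN'$. In that case $1-q^Np^d$ is a unit of $A_\mm$ times $1-q^{N'}p$, so $p\equiv q^{-N'}$ modulo $D$. This contradicts (b) modulo $D$. Hence (b) holds modulo $\mm$, and the claim is proven.

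If one of (b)--(f) holds, then by Proposition~\ref{key} some $\rho_D$ is not constant, and $M(\mm)$ is reducible by Lemma~\ref{red}. If none holds, then $\rho_D=-\ord_DF(\gamma)$ for every $D$, and $M(\mm)$ is irreducible by Proposition~\ref{irr}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BB} A.~Bj\"orner, F.~Brenti, \emph{Combinatorics of Coxeter groups}, Grad. Texts in Math. 231, Springer, 2005.

\bibitem{Ch1} I.~Cherednik, Intertwining operators of double affine Hecke algebras, \emph{Selecta Math. (N.S.)} \textbf{3} (1997), 459--495.

\bibitem{Ch2} I.~Cherednik, Non-semisimple Macdonald polynomials, arXiv:0709.1742.

\bibitem{Et} P.~Etingof, Reducibility of the polynomial representation of the degenerate double affine Hecke algebra, arXiv:0706.4308.

\bibitem{He} A.~H\'ebert, Kato's irreducibility criterion for Kac--Moody groups over local fields, arXiv:2104.03250.

\bibitem{Ja} J.C.~Jantzen, Kontravariante Formen auf induzierten Darstellungen halbeinfacher Lie-Algebren, \emph{Math. Ann.} \textbf{226} (1977), 53--65.

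\bibitem{Kas} M.~Kasatani, The polynomial representation of the double affine Hecke algebra of type $(C_n^\vee,C_n)$ for specialized parameters, arXiv:0807.2714.

\bibitem{Kat} S.~Kato, Irreducibility of principal series representations for Hecke algebras of affine type, \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} \textbf{28} (1981), 929--943.

\bibitem{OS} A.~Oblomkov, E.~Stoica, Finite dimensional representations of the double affine Hecke algebra of rank 1, \emph{J. Pure Appl. Algebra} \textbf{213} (2009), 766--771.

\bibitem{Ra} A.~Ram, Affine Hecke algebras and generalized standard Young tableaux, \emph{J. Algebra} \textbf{260} (2003), 367--415.

\bibitem{Sa} S.~Sahi, Nonsymmetric Koornwinder polynomials and duality, \emph{Ann. of Math.} \textbf{150} (1999), 267--282.

\bibitem{SSV} S.~Sahi, J.~Stokman, V.~Venkateswaran, Quasi-polynomial representations of double affine Hecke algebras, arXiv:2204.13729.

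\bibitem{St} J.~Stokman, Quasi-polynomial extensions of nonsymmetric Macdonald--Koornwinder polynomials, \emph{SIGMA} \textbf{21} (2025), 086, arXiv:2405.10609.

\bibitem{Ta} M.~Tadi\'c, On reducibility of parabolic induction, \emph{Israel J. Math.} \textbf{107} (1998), 29--91.

\bibitem{Ze} A.V.~Zelevinsky, Induced representations of reductive $\mathfrak p$-adic groups II, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{13} (1980), 165--210.

\end{thebibliography}

\end{document}
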